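\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Neff}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fstar}{f^\star}
\newcommand{\fhat}{\widehat{f}_\lambda}
\newcommand{\frw}{\widehat{f}^{\,\mathrm{rw}}_\lambda}
\newcommand{\Sighat}{\widehat{\Sigma}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\tr}{trace}

\title{\bfseries An elementary analysis of kernel ridge regression\\ under covariate shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma, Pathak and Wainwright proved a high-probability bound on the target
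risk of kernel ridge regression (KRR) under covariate shift with a
bounded likelihood ratio. We give a short, self-contained proof of their
theorem, with the same risk bound and a smaller failure probability. The
proof uses no matrix concentration inequality, no Hanson--Wright
inequality and no empirical process theory. Instead, we bound all trace
moments of the inverse regularized sample covariance by one recursion, in
which adding a sample point lowers the order of the moment by one. The
recursion follows from exchangeability and Gram--Schmidt
orthogonalization. The same tools recover their guarantee for truncated
reweighted KRR when the likelihood ratio has only a finite second moment.
\end{abstract}

\section{Introduction}

A regression function is often fitted on one population and then used on
another. Under \emph{covariate shift}, the two populations have the same
conditional law of the response, but their covariates follow different
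laws: a source distribution $P$ and a target distribution $Q$. For
regression over a reproducing kernel Hilbert space (RKHS), Ma, Pathak and
Wainwright~\cite{MPW} showed that no reweighting is needed when the
likelihood ratio $dQ/dP$ is at most $B$. Their main theorem bounds the
target risk of ordinary kernel ridge regression (KRR) with high
probability. After tuning, the bound is essentially the one available
from $n/B$ target samples.

The statistical part of their argument is brief, because the shift enters
through a single comparison of covariance operators. The probabilistic
part rests on two imported results. The first is a dimension-free
Bernstein inequality for operators~\cite{Minsker}, which refines the
matrix Laplace transform method~\cite{Tropp12} and so depends on Lieb's
concavity theorem. The second is a Hanson--Wright inequality in Hilbert
space~\cite{ChenYang}. By contrast, bounds \emph{in expectation} for ridge
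regression follow from a simple leave-one-out argument~\cite{MR}. Can an
argument of that kind also give the exponentially small failure
probability? And can it do so without worsening the constants? We answer
both questions affirmatively.

\subsection{Contributions and overview}

Theorem~\ref{thm:bounded} below contains Theorem~1 of the
paper~\cite{MPW}, including its numerical constants. It is proved in full
in Section~\ref{sec:proof-bounded}, from basic facts about positive
operators and the inequalities of Jensen and Markov.

The new step is the treatment of the random design. Let $z_1,z_2,\ldots$
be i.i.d.\ vectors with $\|z_i\|^2\le\varepsilon$. Put
$S=n\,\E[z_1\otimes z_1]$ and $A_m=I+\sum_{i\le m}z_i\otimes z_i$. We show
that
\begin{equation}\label{eq:recursion}
\E\tr\big[(SA_m^{-1})^{k+1}\big]\le
(1+\varepsilon)^{k+1}\,\E\tr\big[(SA_{m+1}^{-1})^{k}\big]
\qquad\text{for all } m\ge n \text{ and } k\ge1 .
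\end{equation}
Iteration and Markov's inequality then give the required lower bound on
the sample covariance. Every trace in~\eqref{eq:recursion} is finite, so
infinite dimension needs no separate argument.

As a second application, Theorem~\ref{thm:unbounded} and
Corollary~\ref{cor:unbounded} recover Theorem~4 of the paper~\cite{MPW},
which concerns unbounded likelihood ratios. Its original proof uses
localization, symmetrization and Talagrand's inequality. We do not revisit
the lower bounds in that paper.

\subsection{Related work}

The closest antecedent of our method is the analysis of ridge regression
by Mourtada and Rosasco~\cite{MR}. They represent the population
covariance by a fresh sample point, absorb that point into the sample by
the Sherman--Morrison formula, and then use exchangeability. We borrow
this scheme. Their bounds hold in expectation, and they note that such
arguments generally do not give deviation bounds. What we add is a
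rank-one comparison valid for every power (Lemma~\ref{lem:rank-one}),
which allows the scheme to be iterated. Its proof uses the classical
tridiagonalization of Lanczos~\cite{Lanczos}, together with the familiar
device of comparing matrix products in a basis where all entries are
nonnegative. The split into bias and noise terms is
standard~\cite{CDV,HKZ}, and we pass from source to target as in the
paper~\cite{MPW}.

Matrix concentration can also be proved without Lieb's theorem, through
the Golden--Thompson inequality~\cite{Oliveira}, exchangeable
pairs~\cite{MJCFT}, or symmetrization and matrix Khintchine
inequalities~\cite{Tropp16}. These methods control the centered sum, and
further work is needed to obtain bounds in terms of intrinsic
dimension~\cite{Minsker,MTR}. Rank-one updates of resolvents underlie the
barrier method of Srivastava and Vershynin~\cite{SV}. Lower tails have
also been obtained by PAC-Bayesian arguments under moment-equivalence
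assumptions; see Zhivotovskiy~\cite{Zhiv} and the references there.

The results of~\cite{MPW} have since been extended to misspecified
models~\cite{Gogo}, adaptive tuning~\cite{Wang}, other
losses~\cite{Feng}, and spectral algorithms~\cite{FGS}. To our knowledge,
the high-probability guarantees in this line of work all rely on operator
concentration or on empirical process theory.

\paragraph{Notation.}
An inner product or norm without a subscript is that of the ambient
Hilbert space. We write $u\otimes u$ for the operator
$f\mapsto\ip{u}{f}u$, and $A\preceq A'$ when $A'-A$ is positive
semidefinite. All operators are bounded, and logarithms are natural.

\section{Background and problem formulation}

We work in the setting of the paper~\cite{MPW}, which we now recall.

\subsection{Regression under covariate shift}

The data are i.i.d.\ pairs $(x_i,y_i)$, $i=1,\ldots,n$, with $x_i\sim P$
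and $y_i=\fstar(x_i)+w_i$. The function $\fstar$ lies in an RKHS $\Hil$ on
a space $\Xs$. The noise is sub-Gaussian with variance proxy $\sigma^2$.
As in the proofs of~\cite{MPW}, this is understood conditionally on the
covariate:
\[
\E[e^{sw_i}\mid x_i]\le e^{s^2\sigma^2/2}\qquad\text{for all }s\in\mathbb{R}.
\]
Error is measured by $\|f\|_Q^2=\E_{X\sim Q}[f(X)^2]$, and
$\rho=dQ/dP$ denotes the likelihood ratio. We take $n\ge2$, since the
guarantees below are vacuous for $n=1$.

\subsection{Kernels and covariance operators}

The kernel $K$ of $\Hil$ satisfies $\sup_xK(x,x)\le\kappa^2$. It has a
Mercer expansion $K(x,x')=\sum_j\mu_j\phi_j(x)\phi_j(x')$ with
$\{\phi_j\}$ orthonormal in $L^2(Q)$, where we omit the terms with
$\mu_j=0$. The functions $e_j=\sqrt{\mu_j}\,\phi_j$ form an orthonormal
basis of $\Hil$. Write $K_x=K(x,\cdot)$, so that $f(x)=\ip{K_x}{f}$, and
define
\[
\Sigma_P=\E_P[K_X\otimes K_X],\qquad
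\Sigma_Q=\E_Q[K_X\otimes K_X],\qquad
\Neff(t)=\sum_j\frac{\mu_j}{\mu_j+t}.
\]
Then $\Sigma_Qe_j=\mu_je_j$ and $\sum_j\mu_j\le\kappa^2$. For $f\in\Hil$
we have $\|f\|_Q^2=\ip{f}{\Sigma_Qf}=\sum_j\mu_j\ip{e_j}{f}^2$.

\section{Analysis for bounded likelihood ratios}

Given $\lambda>0$, the unweighted KRR estimate is
\[
\fhat=\arg\min_{f\in\Hil}\Big\{\frac1n\sum_{i=1}^n(f(x_i)-y_i)^2
+\lambda\|f\|_\Hil^2\Big\}.
\]

\begin{theorem}\label{thm:bounded}
Suppose that $\rho\le B$. For each $\lambda>0$, the inequality
\begin{equation}\label{eq:main}
\|\fhat-\fstar\|_Q^2\le4\lambda B\|\fstar\|_\Hil^2
+80\,\sigma^2B\,\frac{\log n}{n}\sum_j\frac{\mu_j}{\mu_j+\lambda B}
\end{equation}
holds with probability at least
$1-2\frac{\kappa^2}{\lambda}e^{-n\lambda/(13\kappa^2)}-n^{-10}$.
\end{theorem}

\noindent The proof is given in Section~\ref{sec:proof-bounded}.

\medskip
Theorem~1 of the paper~\cite{MPW} asserts the same
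inequality~\eqref{eq:main} for $\lambda\ge10\kappa^2/n$, with probability
at least
$1-28\frac{\kappa^2}{\lambda}e^{-n\lambda/(16\kappa^2)}-n^{-10}$. It is
therefore implied by Theorem~\ref{thm:bounded}. So are the rates derived
from it in~\cite{MPW}, such as
$(\sigma^2B\log n/n)^{2\alpha/(2\alpha+1)}$ for eigenvalues of order
$j^{-2\alpha}$.

\section{Unbounded likelihood ratios}

Now assume only that $\E_P[\rho^2(X)]\le V^2$, where necessarily $V\ge1$.
Set $\tau=V\sqrt n$ and $\rho_\tau=\min\{\rho,\tau\}$. The estimator
proposed in~\cite{MPW} for this case is
\[
\frw=\arg\min_{f\in\Hil}\Big\{\frac1n\sum_{i=1}^n
\rho_\tau(x_i)(f(x_i)-y_i)^2+\lambda\|f\|_\Hil^2\Big\}.
\]

\begin{theorem}\label{thm:unbounded}
Suppose that $\E_P[\rho^2(X)]\le V^2$ and $\|\phi_j\|_\infty\le1$ for all
$j$. If $\lambda>0$ satisfies $1100\,V\Neff(\lambda)\log n\le\sqrt n$,
then with probability at least $1-3n^{-10}$,
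\begin{equation}\label{eq:rw}
\|\frw-\fstar\|_Q^2\le3\lambda\|\fstar\|_\Hil^2
+4212\,\sigma^2V^2\,\frac{\log^2n}{n}\,\Neff(\lambda).
\end{equation}
\end{theorem}

\noindent We prove this result in Section~\ref{sec:proof-unbounded}. It
implies Theorem~4 of the paper~\cite{MPW}, which we restate with explicit
values for its universal constants. Let
$\Psi(\delta)=\sum_j\min\{\delta^2,\mu_j\|\fstar\|_\Hil^2\}$.

\begin{corollary}\label{cor:unbounded}
Suppose that $\E_P[\rho^2(X)]\le V^2$, that $\|\phi_j\|_\infty\le1$ for
all $j$, and that $\sigma^2\ge\kappa^2\|\fstar\|_\Hil^2$. Let
$c_0=2000$, and let $\delta,\lambda>0$ satisfy
\[
c_0\sqrt{\frac{\sigma^2V^2\log^3n}{n}\,\Psi(\delta)}\le\frac{\delta^2}{2}
\qquad\text{and}\qquad\lambda\|\fstar\|_\Hil^2\ge\frac{\delta^2}{3}.
\]
Then $\|\frw-\fstar\|_Q^2\le\delta^2+3\lambda\|\fstar\|_\Hil^2$ with
probability at least $1-3n^{-10}$.
\end{corollary}

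\begin{proof}
We have $\Neff(\lambda)\le\sum_j\min\{1,\mu_j/\lambda\}\le
3\Psi(\delta)/\delta^2$ and
$\Psi(\delta)\le\kappa^2\|\fstar\|_\Hil^2\le\sigma^2$. The condition on
$\delta$ therefore gives
\[
\frac{V\Neff(\lambda)\log^{3/2}n}{\sqrt n}\le\frac{3}{2c_0}
\qquad\text{and}\qquad
\sigma^2V^2\,\frac{\log^3n}{n}\,\Neff(\lambda)\le\frac{3\delta^2}{4c_0^2}.
\]
Since $\sqrt{\log n}\ge\sqrt{\log2}>0.83$, the first inequality verifies
the hypothesis of Theorem~\ref{thm:unbounded}, and the second shows that
the last term of~\eqref{eq:rw} is at most $\delta^2$.
\end{proof}

\section{Proofs}

Section~\ref{sec:proof-bounded} contains the entire proof of
Theorem~\ref{thm:bounded}. Section~\ref{sec:proof-unbounded} reuses its
two probabilistic lemmas to prove Theorem~\ref{thm:unbounded}.

\subsection{Proof of Theorem~\ref{thm:bounded}}\label{sec:proof-bounded}

We need one estimate for the design and one for the noise.

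\begin{lemma}\label{lem:design}
Let $z_1,\ldots,z_n$ be i.i.d.\ vectors in a separable Hilbert space with
$\|z_i\|^2\le\varepsilon$, and let $S=n\,\E[z_1\otimes z_1]$. Then
\[
S\preceq\frac32\Big(I+\sum_{i=1}^nz_i\otimes z_i\Big)
\]
with probability at least $1-2\tr(S)\,e^{-1/(13\varepsilon)}$.
\end{lemma}

\begin{lemma}\label{lem:noise}
Let $a_1,\ldots,a_n\in\Hil$ be fixed, and let $w_1,\ldots,w_n$ be
independent and sub-Gaussian with variance proxy $\sigma^2$. Then with
probability at least $1-n^{-10}$,
\[
\Big\|\sum_{i=1}^nw_ia_i\Big\|_Q^2\le27\,\sigma^2\log n\sum_{i=1}^n\|a_i\|_Q^2 .
\]
\end{lemma}

\noindent These lemmas are proved in Sections~\ref{sec:design}
and~\ref{sec:noise}. We first deduce the theorem.

\medskip
Let $\Sighat=\frac1n\sum_iK_{x_i}\otimes K_{x_i}$ and
$A=\Sighat+\lambda I$. Apply Lemma~\ref{lem:design} to
$z_i=K_{x_i}/\sqrt{n\lambda}$. Here $\varepsilon=\kappa^2/(n\lambda)$ and
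$S=\Sigma_P/\lambda$, so $\tr(S)\le\kappa^2/\lambda$. Since $\rho\le B$,
we find that
\begin{equation}\label{eq:event}
\|f\|_Q^2\le B\ip{f}{\Sigma_Pf}\le\tfrac32B\ip{f}{Af}
\qquad\text{for all }f\in\Hil,
\end{equation}
except with probability at most
$2\frac{\kappa^2}{\lambda}e^{-n\lambda/(13\kappa^2)}$. Condition on
covariates for which~\eqref{eq:event} holds. The optimality condition
$A\fhat=\frac1n\sum_iy_iK_{x_i}$ gives
\begin{equation}\label{eq:decomp}
\fhat-\fstar=b+\xi,\qquad\text{where}\quad
b=-\lambda A^{-1}\fstar,\quad\xi=\sum_{i=1}^nw_ia_i,\quad
a_i=\tfrac1nA^{-1}K_{x_i}.
\end{equation}

\paragraph{Bounding the bias:}
By~\eqref{eq:event} and $A\succeq\lambda I$,
\begin{equation}\label{eq:bias}
\|b\|_Q^2\le\tfrac32B\lambda^2\ip{\fstar}{A^{-1}\fstar}
\le\tfrac32\lambda B\|\fstar\|_\Hil^2 .
\end{equation}

\paragraph{Bounding the noise:}
We have $\sum_i\|a_i\|_Q^2=\frac1n\sum_jt_j$, where
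$t_j=\mu_j\ip{e_j}{A^{-1}\Sighat A^{-1}e_j}$. Taking $f=A^{-1}e_j$
in~\eqref{eq:event} yields
$\mu_j\ip{e_j}{f}^2\le\frac32B\ip{e_j}{f}$. As $\Sighat\preceq A$, it
follows that $t_j\le\mu_j\ip{e_j}{f}\le\frac32B$. Also
$t_j\le\mu_j/(4\lambda)$, because $s/(s+\lambda)^2\le1/(4\lambda)$ for
$s\ge0$. Together these bounds give
$t_j(\mu_j+\lambda B)\le\frac74B\mu_j$. Since $27\cdot\frac74\le50$,
Lemma~\ref{lem:noise} shows that
\begin{equation}\label{eq:variance}
\|\xi\|_Q^2\le50\,\sigma^2B\,\frac{\log n}{n}\,\Neff(\lambda B)
\end{equation}
with conditional probability at least $1-n^{-10}$.

Substituting~\eqref{eq:bias} and~\eqref{eq:variance} into
$\|b+\xi\|_Q^2\le\frac83\|b\|_Q^2+\frac85\|\xi\|_Q^2$
proves~\eqref{eq:main}. \qed

\subsubsection{Proof of Lemma~\ref{lem:design}}\label{sec:design}

We start with a deterministic comparison. It says that adding $z$ to the
sample costs at most a factor $1+h$ for each inverse that appears.

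\begin{lemma}\label{lem:rank-one}
Let $A\succeq I$ and $S\succeq0$ be operators and let $z$ be a vector. Put
$A_+=A+z\otimes z$ and $h=\ip{z}{A^{-1}z}$. For every integer $k\ge0$,
\[
\ip{z}{A^{-1}(SA^{-1})^kz}\le(1+h)^{k+1}\ip{z}{A_+^{-1}(SA_+^{-1})^kz}.
\]
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Set $u=A^{-1/2}z$, $T=A^{-1/2}SA^{-1/2}$ and
$D=(1+h)(I+u\otimes u)^{-1}$. Since
$(1+h)A_+^{-1}=A^{-1/2}DA^{-1/2}$, the claim reads
\begin{equation}\label{eq:entrywise}
\ip{u}{T^ku}\le\ip{u}{D(TD)^ku}.
\end{equation}
Because $\|u\|^2=h$, the operator $D$ fixes $u$ and multiplies every
vector orthogonal to $u$ by $1+h$.

Apply Gram--Schmidt to $u,Tu,T^2u,\ldots$, stopping if a linear dependence
occurs. This gives orthonormal vectors $q_1=u/\|u\|,q_2,\ldots$ whose span
is invariant under $T$ and $D$. Each $Tq_j$ is a combination of the $q_i$
with $i\le j+1$, so the symmetric matrix $(\ip{q_i}{Tq_j})_{i,j}$ is
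tridiagonal. Its diagonal is nonnegative because $T\succeq0$. Choosing the
signs of $q_2,q_3,\ldots$ in turn makes its off-diagonal entries
nonnegative too.

In this basis $D=\operatorname{diag}(1,1+h,1+h,\ldots)$. Inserting such
factors into a product of matrices with nonnegative entries cannot
decrease any entry. Comparing the $(1,1)$ entries of $T^k$ and $D(TD)^k$
gives~\eqref{eq:entrywise}.
\end{proof}

\paragraph{Proof of the recursion~\eqref{eq:recursion}:}
Extend $z_1,\ldots,z_n$ to an infinite i.i.d.\ sequence, and let
$A_m=I+\sum_{i\le m}z_i\otimes z_i$. Fix $k\ge1$ and put
$W_m=A_m^{-1}(SA_m^{-1})^k$. This operator is positive semidefinite and is
a symmetric function of $z_1,\ldots,z_m$. It has finite trace because
$\tr(S)\le n\varepsilon$. For $m\ge n$,
\begin{align*}
\E\tr\big[(SA_m^{-1})^{k+1}\big]
&\stackrel{\mathrm{(i)}}{=}n\,\E\ip{z_{m+1}}{W_mz_{m+1}}\\
&\stackrel{\mathrm{(ii)}}{\le}(1+\varepsilon)^{k+1}\,n\,
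\E\ip{z_{m+1}}{W_{m+1}z_{m+1}}\\
&\stackrel{\mathrm{(iii)}}{=}(1+\varepsilon)^{k+1}\,\frac{n}{m+1}\,
\E\tr\big[(A_{m+1}-I)W_{m+1}\big]\\
&\stackrel{\mathrm{(iv)}}{\le}(1+\varepsilon)^{k+1}\,
\E\tr\big[(SA_{m+1}^{-1})^k\big].
\end{align*}
Step (i) holds because $z_{m+1}$ is independent of $W_m$. Step (ii) is
Lemma~\ref{lem:rank-one}, with $h\le\|z_{m+1}\|^2\le\varepsilon$. In step
(iii) we average the quantities $\ip{z_i}{W_{m+1}z_i}$ over $i\le m+1$; by
exchangeability, they have the same expectation. Step (iv) uses
$n\le m+1$ and $\tr(W_{m+1})\ge0$.

\paragraph{From moments to a tail bound:}
Let $p\ge1$ be an integer. Apply~\eqref{eq:recursion} with
$k=p-1,\ldots,1$, and then use $\tr(SA_m^{-1})\le\tr(S)$. This gives
\[
\E\tr\big[(SA_n^{-1})^p\big]\le(1+\varepsilon)^{(p^2+p-2)/2}\tr(S).
\]
If $S\preceq\frac32A_n$ fails, then $A_n^{-1/2}SA_n^{-1/2}$ has an
eigenvalue above $\frac32$, and hence
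$\tr[(SA_n^{-1})^p]>e^{pt}$ with $t=\log\frac32$. Choose
$p=\lceil t/\varepsilon\rceil$, and write $p=t/\varepsilon+s$ with
$s\in[0,1)$. By Markov's inequality, the probability of failure is at most
\[
\tr(S)\exp\Big(\frac{\varepsilon(p^2+p-2)}{2}-pt\Big)
=\tr(S)\exp\Big(-\frac{t^2}{2\varepsilon}+\frac t2
+\frac{\varepsilon(s^2+s-2)}{2}\Big).
\]
The lemma follows, since $t^2/2\ge1/13$, $e^{t/2}\le2$ and $s^2+s\le2$.
\qed

\subsubsection{Proof of Lemma~\ref{lem:noise}}\label{sec:noise}

This is a standard computation (compare~\cite[Chapter~2]{Wainwright}). Let
$g_j$ be the coefficient of $\phi_j$ in $\xi=\sum_iw_ia_i$, so that
$\|\xi\|_Q^2=\sum_jg_j^2$. Each $g_j$ is sub-Gaussian with variance proxy
$v_j=\sigma^2\sum_i\ip{a_i}{\phi_j}_{L^2(Q)}^2$, and
$v\coloneqq\sum_jv_j=\sigma^2\sum_i\|a_i\|_Q^2$. If $v_j=0$ then $g_j=0$
almost surely, so we may discard such indices and assume $v>0$. For an
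independent standard normal variable $Z$,
\[
\E\exp\Big(\frac{4g_j^2}{9v_j}\Big)
=\E\exp\Big(Zg_j\sqrt{\frac{8}{9v_j}}\Big)
\le\E\exp\Big(\frac{4Z^2}{9}\Big)=3 .
\]
Jensen's inequality with weights $v_j/v$ then gives
$\E\exp\big(4\|\xi\|_Q^2/(9v)\big)\le3$. By Markov's inequality,
$\Prob[\|\xi\|_Q^2>27v\log n]\le3n^{-12}\le n^{-10}$. \qed

\subsection{Proof of Theorem~\ref{thm:unbounded}}\label{sec:proof-unbounded}

Write $\Neff=\Neff(\lambda)$ and $\gamma=V\Neff/\sqrt n$. By hypothesis,
$\gamma\le1/(1100\log n)\le1/16$. In this proof we set
\[
\Sighat_\tau=\frac1n\sum_{i=1}^n\rho_\tau(x_i)K_{x_i}\otimes K_{x_i},
\qquad\Sigma_\tau=\E\,\Sighat_\tau,\qquad
A=\Sighat_\tau+\lambda I,\qquad L=\Sigma_Q+\lambda I .
\]
The decomposition~\eqref{eq:decomp} then holds for $\frw$, with
$a_i=\frac1n\rho_\tau(x_i)A^{-1}K_{x_i}$.

\paragraph{Controlling the design:}
The bound on the eigenfunctions gives
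\[
\ip{K_x}{L^{-1}K_x}=\sum_j\frac{\mu_j\phi_j(x)^2}{\mu_j+\lambda}\le\Neff,
\qquad\text{and hence}\qquad K_x\otimes K_x\preceq\Neff L .
\]
Since $0\le\rho-\rho_\tau\le\rho^2/\tau$, it follows that
$\Sigma_Q-\Sigma_\tau\preceq(V^2/\tau)\Neff L=\gamma L\preceq L/16$.

Apply Lemma~\ref{lem:design} to
$z_i=\sqrt{8\rho_\tau(x_i)/n}\;L^{-1/2}K_{x_i}$. Here
$\|z_i\|^2\le8\gamma$ and $\tr(S)\le8\Neff\le\sqrt n/2$. Except with
probability at most $\sqrt n\,e^{-1/(104\gamma)}\le n^{-10}$, we obtain
$\Sigma_\tau\preceq\frac3{16}L+\frac32\Sighat_\tau$. On this event,
\[
L\preceq\Sigma_\tau+\tfrac1{16}L+\lambda I\preceq\tfrac14L+\tfrac32A,
\qquad\text{so that}\qquad\Sigma_Q\preceq L\preceq2A .
\]
Arguing as in~\eqref{eq:bias}, and using $A^{-1}\preceq2L^{-1}$, we
conclude that
\begin{equation}\label{eq:rw-design}
\|b\|_Q^2\le2\lambda\|\fstar\|_\Hil^2\qquad\text{and}\qquad
\|A^{-1}K_x\|_Q^2\le2\ip{K_x}{A^{-1}K_x}\le4\Neff\quad\text{for all }x .
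\end{equation}

\paragraph{Controlling the weights:}
The variables $U_i=\rho_\tau(x_i)^2/\tau^2$ are independent, lie in
$[0,1]$, and have mean at most $1/n$. From $e^u\le1+2u$ on $[0,1]$ we get
$\E\exp(\sum_iU_i)\le e^2<8$. Hence $\sum_iU_i\le13\log n$, except with
probability at most $8n^{-13}\le n^{-10}$.

\paragraph{Completing the proof:}
On the intersection of these two events, \eqref{eq:rw-design} gives
\[
\sum_{i=1}^n\|a_i\|_Q^2\le\frac{4\Neff\tau^2}{n^2}\sum_{i=1}^nU_i
\le52\,V^2\Neff\,\frac{\log n}{n}.
\]
By Lemma~\ref{lem:noise},
$\|\xi\|_Q^2\le1404\,\sigma^2V^2\Neff\log^2(n)/n$ with conditional
probability at least $1-n^{-10}$. The inequality
$\|b+\xi\|_Q^2\le\frac32\|b\|_Q^2+3\|\xi\|_Q^2$ now
yields~\eqref{eq:rw}. \qed

\section{Discussion}

Both of the main upper bounds of Ma, Pathak and Wainwright need only a
one-sided estimate of the regularized sample covariance. Working with the
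inverse of that operator reduces the estimate to a leave-one-out
computation, which Lemma~\ref{lem:rank-one} allows us to repeat at every
moment order.

The proof of Theorem~\ref{thm:bounded} uses the likelihood ratio only
through the relation $\Sigma_Q\preceq B\Sigma_P$, so the theorem holds
under that weaker condition. On the other hand, Lemma~\ref{lem:design} is
not a general substitute for matrix Bernstein inequalities. It says
nothing about the upper tail, and its proof uses the fact that the
summands have rank one and are identically distributed. Our proof of
Theorem~\ref{thm:unbounded} also retains the assumption of bounded
eigenfunctions, which enters only through the bound on
$\ip{K_x}{(\Sigma_Q+\lambda I)^{-1}K_x}$.

\begin{thebibliography}{99}

\bibitem{CDV}
A.~Caponnetto and E.~De~Vito.
Optimal rates for the regularized least-squares algorithm.
\emph{Foundations of Computational Mathematics}, 7:331--368, 2007.

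\bibitem{ChenYang}
X.~Chen and Y.~Yang.
Hanson--Wright inequality in Hilbert spaces with application to $K$-means
clustering for non-Euclidean data.
\emph{Bernoulli}, 27:586--614, 2021.

\bibitem{FGS}
J.~Fan, Z.-C.~Guo, and L.~Shi.
Spectral algorithms under covariate shift.
arXiv:2504.12625, 2025.

\bibitem{Feng}
X.~Feng, X.~He, C.~Wang, C.~Wang, and J.~Zhang.
Towards a unified analysis of kernel-based methods under covariate shift.
In \emph{Advances in Neural Information Processing Systems}, 2023.

\bibitem{Gogo}
D.~Gogolashvili, M.~Zecchin, M.~Kanagawa, M.~Kountouris, and M.~Filippone.
When is importance weighting correction needed for covariate shift
adaptation?
arXiv:2303.04020, 2023.

\bibitem{HKZ}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
Random design analysis of ridge regression.
\emph{Foundations of Computational Mathematics}, 14:569--600, 2014.

\bibitem{Lanczos}
C.~Lanczos.
An iteration method for the solution of the eigenvalue problem of linear
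differential and integral operators.
\emph{Journal of Research of the National Bureau of Standards},
45:255--282, 1950.

\bibitem{MPW}
C.~Ma, R.~Pathak, and M.~J. Wainwright.
Optimally tackling covariate shift in RKHS-based nonparametric regression.
\emph{Annals of Statistics}, 51(2):738--761, 2023.
Theorem numbers refer to arXiv:2205.02986.

\bibitem{MJCFT}
L.~Mackey, M.~I. Jordan, R.~Y. Chen, B.~Farrell, and J.~A. Tropp.
Matrix concentration inequalities via the method of exchangeable pairs.
\emph{Annals of Probability}, 42:906--945, 2014.

\bibitem{MTR}
D.~Martinez-Taboada and A.~Ramdas.
Intrinsic dimension concentration inequalities for self-adjoint operators.
arXiv:2602.13465, 2026.

\bibitem{Minsker}
S.~Minsker.
On some extensions of Bernstein's inequality for self-adjoint operators.
\emph{Statistics \& Probability Letters}, 127:111--119, 2017.

\bibitem{MR}
J.~Mourtada and L.~Rosasco.
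An elementary analysis of ridge regression with random design.
\emph{Comptes Rendus Math\'ematique}, 360:1055--1063, 2022.
arXiv:2203.08564.

\bibitem{Oliveira}
R.~I. Oliveira.
Sums of random Hermitian matrices and an inequality by Rudelson.
\emph{Electronic Communications in Probability}, 15:203--212, 2010.

\bibitem{SV}
N.~Srivastava and R.~Vershynin.
Covariance estimation for distributions with $2+\varepsilon$ moments.
\emph{Annals of Probability}, 41:3081--3111, 2013.

\bibitem{Tropp12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12:389--434, 2012.

\bibitem{Tropp16}
J.~A. Tropp.
The expected norm of a sum of independent random matrices: an elementary
approach.
In \emph{High Dimensional Probability VII}. Birkh\"auser, 2016.

\bibitem{Wainwright}
M.~J. Wainwright.
\emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}.
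Cambridge University Press, 2019.

\bibitem{Wang}
K.~Wang.
Pseudo-labeling for kernel ridge regression under covariate shift.
arXiv:2302.10160, 2023.

\bibitem{Zhiv}
N.~Zhivotovskiy.
Dimension-free bounds for sums of independent matrices and simple tensors
via the variational principle.
arXiv:2108.08198, 2021.

\end{thebibliography}

\end{document}
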